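\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\meas}{\operatorname{meas}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\title[The bias in Mertens' product formula]{The bias in Mertens' product formula without linear independence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lamzouri proved that the inequality $\prod_{p\le x}(1-1/p)^{-1}>e^{\gamma}\log x$ holds on a set of logarithmic density $0.99999973\ldots$, assuming the Riemann hypothesis and the linear independence of the zeros of $\zeta(s)$. We show that the Riemann hypothesis alone forces this set to have lower logarithmic density above $0.995$, and lower natural density above $0.83$. Unconditionally, both the set and its complement meet $[2,X]$ in measure $X^{1-o(1)}$.
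\end{abstract}

\maketitle

\section{Introduction}

By a classical theorem of Mertens, the two sides of the inequality
\begin{equation}\label{ineq}
\prod_{p\le x}\left(1-\frac1p\right)^{-1}>e^{\gamma}\log x
\end{equation}
are asymptotically equal, $\gamma$ being Euler's constant. Let $\M$ be the set of real $x\ge2$ satisfying \eqref{ineq}. Rosser and Schoenfeld \cite{RoSc} checked that $\M$ contains $[2,10^8]$, while Diamond and Pintz \cite{DP} showed that neither $\M$ nor its complement is bounded. We write $\underline\delta(\M),\overline\delta(\M)$ and $\underline d(\M),\overline d(\M)$ for the lower and upper limits, as $X\to\infty$, of
$$\frac1{\log X}\int_{\M\cap[2,X]}\frac{dt}{t}\qquad\text{and}\qquad\frac1X\meas\big(\M\cap[2,X]\big)$$
respectively.

Building on the work of Rubinstein and Sarnak \cite{RuSa}, Lamzouri \cite{La} proved that the Riemann hypothesis RH implies $0<\underline\delta(\M)\le\overline\delta(\M)<1$. He also showed that both densities equal $0.99999973\ldots$ if one adds the hypothesis LI that the positive ordinates of the zeros of $\zeta(s)$ are linearly independent over $\mathbb Q$.

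How much of this bias follows from RH itself? Martin and Ng \cite{MN} and Devin \cite{De} have weakened LI in questions of this kind, but their conditions still involve infinitely many zeros. The best bound we know of under RH alone comes from applying Chebyshev's inequality to the limiting distribution, as in Fiorilli \cite{Fi} and Devin \cite{De}. Since the variance is about $0.046$, this gives $\underline\delta(\M)>0.95$. Our main result reduces the bound for the exceptional set by a factor of about nine, and makes the upper bound explicit.

\begin{thm}\label{Main}
Assume RH. Then
$$0.995<\underline\delta(\M)\le\overline\delta(\M)<1-10^{-30}.$$
\end{thm}

The proof uses a computation of Best and Trudgian \cite{BT}, which excludes small linear relations among the first $500$ ordinates. Such finite independence has long been used to exhibit large oscillations (see Anderson and Stark \cite{AS}), and our upper bound is a quantitative form of that method. For the lower bound we must show instead that large oscillations are rare, although the remaining ordinates may be related to each other, and to the first $500$, in any way. To this end we split the contribution of the first $500$ zeros into a uniformly small part and a part of small mean square. We then prove that the second part is almost orthogonal to the contribution of all the other zeros, whatever relations hold.

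\begin{rem}
We do not prove that the logarithmic density of $\M$ exists under RH alone, and we do not recover Lamzouri's value. Most of the remaining gap in the lower bound comes from the variance contributed by the zeros beyond the $500$th.
\end{rem}

We next show that the bias is also present in the ordinary sense, on every long initial segment.

\begin{thm}\label{Natural}
Assume RH. Then
$$0.83<\underline d(\M)<0.99\qquad\text{and}\qquad 0.995<\overline d(\M)<1.$$
In particular, $\M$ has no natural density.
\end{thm}

\begin{rem}\label{PiLi}
Theorems \ref{Main} and \ref{Natural} also hold for the set of $x\geq 2$ with $\pi(x)<\mathrm{li}(x)$, as we explain in Section 4. Kaczorowski \cite{Ka} proved under RH that this set and its complement have positive lower natural densities. Our proofs that $\underline d(\M)<0.99$ and $\overline d(\M)<1$ use his idea of transporting the behaviour of the sum over zeros near $x=1$ to large $x$.
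\end{rem}

Finally, we drop RH. Let $\Theta$ be the supremum of the real parts of the zeros of $\zeta(s)$.

\begin{thm}\label{Unconditional}
Unconditionally, both $\M\cap[2,X]$ and $[2,X]\setminus\M$ have measure $X^{1-o(1)}$ as $X\to\infty$. If $\zeta(s)$ has a zero of real part $\Theta$, then both have measure $\gg X$ for large $X$.
\end{thm}

Mahatab \cite{Ma} obtained a bound of this shape for $\psi(x)-x$ along a sequence of values of $X$. As noted in \cite[Remark 1.2]{La}, configurations of zeros of the type constructed by Ford, Konyagin and Lamzouri \cite{FKL} would give $\M$ density zero. Hence one cannot replace $X^{1-o(1)}$ by a positive proportion without ruling these out.

\section{The explicit formula and sums over the zeros}

We assume RH until the end of Section 4. Let $\rho_n=1/2+i\gamma_n$, with $0<\gamma_1\le\gamma_2\le\cdots$, be the zeros in the upper half-plane, repeated according to their multiplicities $m_n$. Put $\gamma_{-n}=-\gamma_n$ and $\rho_{-n}=\overline{\rho_n}$. We use the following published facts.

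\begin{enumerate}
\item[(Z1)] (\cite[Corollary 1]{BPT}) For $t\ge2\pi$, the number of ordinates in $(0,t]$ is
$$N(t)=\frac t{2\pi}\log\frac t{2\pi e}+\frac78+Q(t),\qquad |Q(t)|\le0.28\log t.$$
In particular $m_n\le0.56\log\gamma_n$.
\item[(Z2)] (\cite{Br}) The zeros with $0<\gamma_n\le3\cdot10^7$ are simple.
\item[(Z3)] (\cite[Appendix A, Table 2]{BT}) If $\sum_{n=1}^{500}k_n\gamma_n=0$ with integers $|k_n|\le40$, then all the $k_n$ vanish. (The table allows $5\cdot10^5$ in place of $40$.)
\end{enumerate}
We also use the values $\gamma_1=14.134725\ldots$, $\gamma_2=21.022039\ldots$, $\sum_{n=1}^{29}1/\gamma_n=0.5922\ldots$, and the classical identity
\begin{equation}\label{w}
\sum_{n\ge1}\frac1{|\rho_n|^2}=1+\frac\gamma2-\frac{\log4\pi}2=0.0230957\ldots.
\end{equation}

\begin{lem}\label{Sums}
Let $b_n=\gamma_n/|\rho_n|^2$. Then $\gamma_{501}>810$, and
$$\sum_{n>500}\frac{m_n}{\gamma_n^2}<0.00116,\qquad 0.0219<\sum_{n=1}^{500}b_n^2<0.02196,\qquad \sum_{n\ge1}\frac{\log(\gamma_n/2\pi)}{\gamma_n^2}<0.054.$$
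\end{lem}

\begin{proof}
By (Z1) we have $N(810)\le500<N(815)$. For $U\ge2\pi$ and the positive decreasing functions $\phi$ used below, partial summation gives
\begin{equation}\label{Lehman}
\begin{aligned}
\sum_{\gamma_n>U}\phi(\gamma_n)={}&\frac1{2\pi}\int_U^\infty\phi(t)\log\frac t{2\pi}\,dt-Q(U)\phi(U)\\
&+0.28\vartheta\left(\phi(U)\log U+\int_U^\infty\frac{\phi(t)}t\,dt\right),
\end{aligned}
\end{equation}
where $|\vartheta|\le1$. For $\phi(t)=t^{-2}$ this yields
$$\left|\sum_{\gamma_n>U}\frac1{\gamma_n^2}-\frac{1+\log(U/2\pi)}{2\pi U}\right|\le\frac{0.28(2\log U+1/2)}{U^2}.$$
Taking $U=815$ and $U=810$ we obtain
$$0.001139<\sum_{n>500}|\rho_n|^{-2}<\sum_{n>500}\gamma_n^{-2}<0.001158.$$
By (Z1), (Z2) and \eqref{Lehman}, inserting the weights $m_n$ increases the last sum by at most $0.56\sum_{\gamma_n>3\cdot10^7}\gamma_n^{-2}\log\gamma_n<2\cdot10^{-6}$. This proves the first estimate. The second follows from \eqref{w}, since $1-1/800\le b_n^2|\rho_n|^2\le1$.

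For the third, take $\phi(t)=t^{-2}\log(t/2\pi)$ and $U=14$, so that $N(U)=0$ and $Q(U)>-0.433$. The three terms on the right of \eqref{Lehman} are then at most $0.04826$, $0.00177$ and $0.00396$.
\end{proof}

The next lemma controls sums over zeros locally, uniformly in their phases. For a related explicit mean square estimate, see Brent, Platt and Trudgian \cite{BPT}.

\begin{lem}\label{Local}
Let $\mathcal N$ be a finite set of non-zero integers, and let $|a_n|\le1/|\rho_n|$. Then
$$\int_{-\infty}^\infty\Big|\sum_{n\in\mathcal N}a_ne^{i\gamma_nt}\Big|^2e^{-3|t|/2}dt\le\sum_{n\in\mathcal N}\frac{\log(|\gamma_n|/2\pi)+0.886+10/\gamma_n^2}{|\rho_n|^2}<0.1505.$$
\end{lem}

\begin{proof}
Expanding the square and using $2|a_ja_n|\le|a_j|^2+|a_n|^2$, we bound the integral by
$$\sum_{n\in\mathcal N}|a_n|^2\sum_{j\ne0}\frac3{9/4+(\gamma_n-\gamma_j)^2}=\sum_{n\in\mathcal N}|a_n|^2\cdot2\re\frac{\xi'}{\xi}(2+i\gamma_n),$$
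by the Hadamard product for Riemann's function $\xi(s)$. For real $\tau\neq 0$ and $z=2+i\tau/2$ we have
$$2\re\frac{\xi'}\xi(2+i\tau)=\frac2{1+\tau^2}-\log\pi+\re\frac{\Gamma'}\Gamma(z)+2\re\frac{\zeta'}\zeta(2+i\tau).$$
Stirling's formula in the form $|\Gamma'/\Gamma(z)-\log z+1/(2z)|\le1/(4|z|^2)$ gives $\re\Gamma'/\Gamma(z)\le\log|z|\le\log(|\tau|/2)+8/\tau^2$. Moreover
$$\re\frac{\zeta'}\zeta(2+i\tau)\le\sum_p\frac{\log p}{p^2+1}=-\frac{\zeta'}\zeta(2)+2\frac{\zeta'}\zeta(4)<0.443.$$
This proves the first inequality. By Lemma \ref{Sums} and \eqref{w}, the middle sum extended over all $n\ne0$ is at most
$$0.108+0.886\cdot0.0462+20\big(\gamma_1^{-4}+0.0231\gamma_2^{-2}\big)<0.1505.$$
\end{proof}

Let $\mathcal S$ be the space of Stepanov almost periodic functions, that is, the closure of the real trigonometric polynomials (with arbitrary real frequencies) for the norm $\|f\|=\sup_y(\int_y^{y+1}f^2)^{1/2}$. It is stable under $f\mapsto f_+=\max(f,0)$. For $f,g\in\mathcal S$ the mean
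$$\av{fg}=\lim_{Y\to\infty}\frac1Y\int_0^Yf(y)g(y)\,dy$$
exists, and is unchanged by translations and by the reflection $y\mapsto-y$. Indeed, this is clear for polynomials and follows in general by approximation.

By Lemma \ref{Local}, the series
$$F(y)=2\re\sum_{n\ge1}\frac{e^{i\gamma_ny}}{1/2-i\gamma_n}$$
converges in $\mathcal S$; results of this type are due to Kaczorowski and Ramar\'e \cite{KR}. Put
$$\Delta(y)=\log\prod_{p\le e^y}\left(1-\frac1p\right)^{-1}-\log y-\gamma,$$
so that $e^y\in\M$ exactly when $\Delta(y)>0$. We let the truncation height tend to infinity in Lamzouri's explicit formula \cite[Corollary 2.2]{La}, whose sign is corrected in \cite[Proposition 2.4(b)]{BMS}. This gives, for almost all $y\ge2$,
\begin{equation}\label{Explicit}
ye^{y/2}\Delta(y)=1+F(y)+O(1/y).
\end{equation}
Sets of measure zero will be ignored from now on.

\section{Clipping the low zeros and proof of Theorem \ref{Main}}

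Separating $F$ into its even and odd parts, we have
\begin{equation}\label{EvenOdd}
F(y)=\sum_{n\ge1}\frac{\cos(\gamma_ny)}{|\rho_n|^2}-S(y),\qquad S(y)=2\sum_{n\ge1}b_n\sin(\gamma_ny).
\end{equation}
The mean square of $S$ is about $0.046$. The lower bound in Theorem \ref{Main} rests on the fact that a small uniform correction removes nearly all of it.

\begin{pro}\label{Clip}
There is an odd function $W\in\mathcal S$ such that
$$|S(y)-W(y)|<0.3954\ \text{ for all }y,\qquad\text{and}\qquad\av{W^2}<0.003352.$$
\end{pro}

To construct $W$, define $u>0$ by $u^2\sum_{n=1}^{500}b_n^2=0.17$. Then $7.741<u^2<7.763$ by Lemma \ref{Sums}. Put $z_n=ub_n$, so that $z_n\le u/\gamma_n<0.2$, and
$$V(\theta)=2\sum_{n=1}^{500}z_n\sin\theta_n,\qquad\theta\in(\mathbb R/2\pi\mathbb Z)^{500}.$$
We write $\ex$ for the average over this torus. Two lemmas are needed.

\begin{lem}\label{Bessel}
We have $\ex(V-1.1\sin V)^2<0.006899$.
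\end{lem}

\begin{proof}
Let $\Phi(t)=\ex\cos(tV)=\prod_nJ_0(2tz_n)$, where $J_k$ denotes the Bessel function of order $k$. Since $\ex V^2=0.34$, we have
\begin{equation}\label{Expand}
\ex(V-1.1\sin V)^2=0.34+2.2\,\Phi'(1)+0.605\big(1-\Phi(2)\big).
\end{equation}
Write $h(z)=-\log J_0(2z)=\sum_{k\ge1}h_kz^{2k}$, so that $h_1=1$ and $h_2=1/4$. The product formula for $J_0$ gives $kh_k=\sum_j(2/j)^{2k}$, where $j$ runs over the positive zeros of $J_0$. These exceed $2.4$, and hence $0<h_{k+1}\le0.7h_k$. It follows that for $0\le z\le0.2$,
$$h(z)\le z^2+0.26z^4,\qquad h(2z)\le4z^2+4.51z^4,\qquad zh'(z)\ge2z^2+z^4.$$
Let $\kappa=\sum_nz_n^4$. Then $\kappa\le0.04\cdot0.17<0.007$. Also $b_1>0.07065$ and $b_2>0.04754$, so that $\kappa\ge u^4(b_1^4+b_2^4)>0.00179$. We obtain
$$-\Phi'(1)=\Phi(1)\sum_nz_nh'(z_n)\ge e^{-0.17-0.26\kappa}(0.34+\kappa)\ge e^{-0.17}(0.34+0.909\kappa),$$
and $\Phi(2)\ge e^{-0.68}(1-4.51\kappa)$. As $e^{-0.17}=0.8436648\ldots$ and $e^{-0.68}=0.5066169\ldots$, the right side of \eqref{Expand} is at most $0.007436-0.3\kappa<0.006899$.
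\end{proof}

Next we show that the Fourier coefficients of $\sin V$ are very small at any frequency that could be a higher ordinate. Write $\sin V(\theta)=\sum_{k\in\mathbb Z^{500}}c_ke^{ik\cdot\theta}$. The expansion $e^{2iz\sin t}=\sum_jJ_j(2z)e^{ijt}$ and the bound $|J_j(2z)|\le z^{|j|}/|j|!$ give
\begin{equation}\label{ck}
|c_k|\le\prod_{n=1}^{500}\frac{z_n^{|k_n|}}{|k_n|!}.
\end{equation}

\begin{lem}\label{Coefficient}
If $\ell>500$ and $\sum_{n=1}^{500}k_n\gamma_n=\gamma_\ell$, then
$$|c_k|\le\frac{u^3}{\gamma_1\gamma_2(\gamma_\ell-\gamma_1-\gamma_2)}.$$
\end{lem}

\begin{proof}
Adding $\pi$ to every $\theta_n$ changes the sign of $\sin V$. Thus $c_k=0$ unless $d=\sum|k_n|$ is odd. By (Z2) we have $\gamma_\ell>\gamma_{500}$, so $d\ne1$. We may therefore suppose that $d\ge3$.

Let $t_1\le\dots\le t_d$ be the numbers $j\gamma_n/u$ with $n\le500$ and $1\le j\le|k_n|$. Their sum is at least $\gamma_\ell/u$, and $|c_k|\le1/(t_1\cdots t_d)$ by \eqref{ck}. Put $A=\gamma_1/u$ and $B=\gamma_2/u$. Then $t_1\ge A>2$, and $t_2\ge B$ because $2\gamma_1>\gamma_2$. In particular $t_3\cdots t_d\ge t:=t_3+\dots+t_d$.

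Now $vw\ge C(v+w-C)$ whenever $v,w\ge C$. Using this with $C=A$ and then with $C=B$, we get
$$t_1t_2t\ge At_2(t_1+t-A)\ge AB(t_1+t_2+t-A-B),$$
and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Clip}]
Let $P(\theta)$ be the part of the Fourier series of $\sin V$ in which all $|k_n|\le20$. It is real and odd. Since $\sum z_n\le\sqrt{500\cdot0.17}<10$, it follows from \eqref{ck} that
\begin{equation}\label{Truncate}
|P-\sin V|\le500\cdot\frac{3(0.2)^{21}}{21!}\,e^{20}<10^{-20}.
\end{equation}
Let $\theta(y)=(\gamma_1y,\dots,\gamma_{500}y)$, and define
$$W(y)=S(y)-\frac{1.1}uP(\theta(y)).$$
This function is odd, and $|S-W|<0.3954$ since $u>2.7822$. We write $W=G+S_1$, where
$$G(y)=\frac{(V-1.1P)(\theta(y))}u,\qquad S_1(y)=2\sum_{\ell>500}b_\ell\sin(\gamma_\ell y).$$

The polynomial $(V-1.1P)^2$ has degree at most $40$ in each variable. By (Z3), its mean along $\theta(y)$ equals its average over the torus. Hence Lemma \ref{Bessel} and \eqref{Truncate} give
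$$\av{G^2}<\frac{0.0069}{7.741}<0.000892.$$
By Parseval's identity and Lemma \ref{Sums},
$$\av{S_1^2}=2\sum_{\ell>500}m_\ell b_\ell^2<0.00232.$$

It remains to bound $\av{GS_1}$. The functions $V(\theta(y))$ and $S_1(y)$ have no frequency in common. By (Z3) again, each $\gamma_\ell$ has at most one representation $\sum k_n\gamma_n$ with all $|k_n|\le20$. Lemmas \ref{Coefficient} and \ref{Sums} therefore yield
\begin{align*}
2\left|\av{GS_1}\right|&\le\frac{4.4u^2}{\gamma_1\gamma_2}\sum_{\ell>500}\frac1{\gamma_\ell(\gamma_\ell-35.2)}\\
&\le\frac{4.4\cdot7.763}{297.1}\cdot\frac{810}{774.8}\cdot0.00116<0.00014.
\end{align*}
Adding the three estimates gives $\av{W^2}<0.003352$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Let $y$ be large, with $e^y\notin\M$. By \eqref{Explicit}, \eqref{EvenOdd} and \eqref{w} we have $S(y)>0.9769$, and so $W(y)>0.581$. Since $W$ is odd and means are invariant under reflection, $\av{W_+^2}=\av{W^2}/2$. Therefore
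$$1-\underline\delta(\M)\le\frac{\av{W_+^2}}{0.581^2}<\frac{0.003352}{2\cdot0.581^2}<0.00497.$$

We turn to the upper bound. Write $F(y)=2\sum_{n\ge1}\cos(\gamma_ny+\alpha_n)/|\rho_n|$. Let $K\ge0$ be the Fej\'er kernel with Fourier transform $(1-|\lambda|/810)_+$. Then $K*F$ is a trigonometric polynomial involving only ordinates $\gamma_n$ with $n\le500$. The polynomial
$$q(t)=\frac14\Big|\sum_{j=1}^7\sin\Big(\frac{j\pi}8\Big)e^{ijt}\Big|^2$$
has degree $6$ and mean $1$, and $0\le q\le7$. The mean of $q(t)\cos t$ is $\cos(\pi/8)$. Put $R(y)=\prod_{n=1}^{29}q(\gamma_ny+\alpha_n+\pi)$. By (Z3) we have $\av R=1$ and
$$-\av{R\cdot(K*F)}=2\cos\frac\pi8\sum_{n=1}^{29}\frac{1-\gamma_n/810}{|\rho_n|}\ge\frac{2\cos(\pi/8)}{1.001}\left(0.592-\frac{29}{810}\right)>1.026.$$
Let $f=(-1.001-F)_+$. Then $0.025<\av{R\cdot(K*f)}\le7^{29}\av f$, whence $\av f>7\cdot10^{-27}$.

Let $F_U$ be the part of $F$ with $\gamma_n\le U=10^{40}$. The bound $\sum_{0<\gamma_n\le U}1/\gamma_n\le\log^2(U/2\pi)/4\pi$ of \cite[Lemma 8]{BPT} gives $|F_U|<1300$. By (Z1) and \eqref{Lehman},
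$$\av{(F-F_U)^2}\le1.12\sum_{\gamma_n>U}\frac{\log\gamma_n}{\gamma_n^2}<10^{-36}.$$
Let $\eta$ be the lower limit of $Y^{-1}\meas\{0\le y\le Y:f(y)>0\}$. Since $f\le|F|$, the Cauchy--Schwarz inequality gives
$$7\cdot10^{-27}<\av f\le1300\eta+10^{-18}\sqrt\eta,$$
and so $\eta>10^{-30}$. By \eqref{Explicit}, $e^y\notin\M$ whenever $y$ is large and $f(y)>0$. Hence $\overline\delta(\M)\le1-\eta$.
\end{proof}

\section{Proof of Theorem \ref{Natural}}

In this section we use Lemma \ref{Local} to bound the exceptional set on each initial segment, and almost periodicity to produce regularly spaced exceptions.

\begin{proof}[Proof of Theorem \ref{Natural}]
For $t\ge0$, direct integration gives
$$e^{-t}=\frac56e^{-3t/2}+\frac5{12}\int_0^\infty e^{-3|t-v|/2}e^{-v}dv.$$
Applying Lemma \ref{Local} to the translates of $F$, we deduce that for every $Y$,
$$\int_0^\infty F(Y-t)^2e^{-t}dt\le\frac54\cdot0.1505<0.1882.$$
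Termwise integration and \eqref{w} give $|\int_0^\infty F(Y-t)e^{-t}dt|<0.0462$. Thus
$$\int_0^\infty\big(F(Y-t)-0.15\big)^2e^{-t}dt<0.1882+0.01386+0.0225=0.22456.$$
Let $\epsilon>0$. By \eqref{Explicit}, every large $x\notin\M$ satisfies $|F(\log x)-0.15|\ge1.15-\epsilon$. We substitute $x=e^{Y-t}$, and let $Y\to\infty$ and then $\epsilon\to0$. This gives
$$1-\underline d(\M)\le\frac{0.22456}{1.15^2}<0.17.$$

Next, the classical explicit formula (see \cite[Chapter IV]{In}) states that
$$\sum_{n\le x}\frac{\Lambda(n)}n=\log x-\gamma+\sum_\rho\frac{x^{\rho-1}}{1-\rho}+\frac12\log\frac{x+1}{x-1}-\frac1x$$
when $x>1$ is not a prime power. Hence for $0<y\le0.011$,
$$e^{-y/2}F(y)=\gamma-y+e^{-y}-\frac12\log\coth\frac y2<\gamma+1-\frac12\log\frac2y<-1.02.$$
Since $F\in\mathcal S$, there is an $L$ such that every interval of length $L$ contains a $\tau$ with $\|F(\cdot+\tau)-F\|<10^{-4}$. For such $\tau$ we have $F(\tau+y)<-1.01$ for all $y\in(0,0.011]$ outside a set of measure at most $10^{-4}$. If $\tau$ is large and $X=e^{\tau+0.011}$, then \eqref{Explicit} gives
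$$\meas\big([2,X]\setminus\M\big)\ge\big(1-e^{-0.011}-10^{-4}\big)X>0.0108X.$$
This proves $\underline d(\M)<0.99$, and also $\overline d(\M)\le1-0.01e^{-L}$. Finally, $\overline d(\M)\ge\overline\delta(\M)>0.995$ by partial summation and Theorem \ref{Main}.
\end{proof}

To justify Remark \ref{PiLi}, note that under RH
$$ye^{-y/2}\big(\mathrm{li}(e^y)-\pi(e^y)\big)=1+F(-y)+O(1/y)$$
(see \cite[Proposition 2.1(d)]{BMS}). The arguments of Sections 3 and 4 apply to $F(-y)$ once $S$, $W$ and the $\alpha_n$ are replaced by their negatives, and $(0,0.011]$ by $[-0.011,0)$.

\section{Zeros off the critical line and proof of Theorem \ref{Unconditional}}

If $\Theta=1/2$, then Theorem \ref{Unconditional} follows from Theorem \ref{Natural}. We therefore suppose that $\Theta>1/2$, and fix $\sigma\in(1/2,\Theta)$. By Lemma 2.3 and equation (2.11) of \cite{La}, we have unconditionally, for $y\geq 2$,
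$$\Delta(y)=\sum_{|\im\rho|\le e^y}\int_1^\infty\frac{e^{(\rho-\alpha)y}}{\alpha-\rho}\,d\alpha+O(e^{-y/2}),$$
where $\rho$ runs over the non-trivial zeros. The classical zero density estimates give $O(T^{1-c})$ zeros with $\re\rho>\sigma$ and $|\im\rho|\le T$, for some $c>0$. Hence the series
$$f(y)=\sum_{\re\rho>\sigma}\int_1^2\frac{e^{(\rho-\alpha+1-\Theta)y}}{\alpha-\rho}\,d\alpha$$
converges absolutely for all real $y$. It is real, bounded for $y\ge0$, and $O(e^{2|y|})$ for $y<0$. The zeros with $\re\rho\le\sigma$, those with $\re\rho>\sigma$ and $|\im\rho|>e^y$, and the range $\alpha>2$ all make exponentially small contributions to $e^{(1-\Theta)y}\Delta(y)-f(y)$. Thus, for some $c_1>0$,
\begin{equation}\label{Compare}
e^{(1-\Theta)y}\Delta(y)=f(y)+O(e^{-c_1y}).
\end{equation}

We first bound $f$ from below on average. We use a kernel that vanishes at all zeros but one, a device familiar from the work of Pintz \cite{Pi}.

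\begin{lem}\label{Isolate}
Let $\eta>0$. Then $\int_{|y-Y|\le\eta Y}|f(y)|\,dy\ge e^{-\eta Y}$ for all large $Y$.
\end{lem}

\begin{proof}
Choose a zero $\rho_0$ with $\re\rho_0>\max(\sigma,\Theta-\eta/2)$, and let $m$ be its multiplicity. The entire function $\Psi(s)=\xi(s)/(s-\rho_0)^m$ decays exponentially in every vertical strip. By Fourier inversion and contour shifting, $\Psi(s)=\int_{\mathbb R}k(t)e^{st}dt$ for a smooth function $k$ with $k(t),k'(t)\ll_Ae^{-A|t|}$ for every $A$.

Let $\omega(y)=\int_1^2e^{-\alpha y}d\alpha$. The term of $e^{(\Theta-1)y}f(y)$ indexed by $\rho$ has derivative $-e^{\rho y}\omega(y)$. Integrating by parts term by term, we get
$$\int_{\mathbb R}e^{(\Theta-1)y}f(y)\,\frac d{dy}\left(\frac{k(y-Y)}{\omega(y)}\right)dy=\sum_{\re\rho>\sigma}\Psi(\rho)e^{\rho Y}=m\Psi(\rho_0)e^{\rho_0Y}.$$
Here $\Psi(\rho_0)\ne0$, $|\omega'/\omega|\le2$ and $1/\omega(y)\ll(1+|y|)e^y$. Taking $A=5$ we deduce that
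$$e^{-\eta Y/2}\ll Y\int_{\mathbb R}|f(y)|e^{-3|y-Y|}dy.$$
Since $f(y)\ll e^{2|y-Y|}$, the range $|y-Y|>\eta Y$ contributes $O(Ye^{-\eta Y})$ to the right side. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Unconditional}]
We use a Gaussian weight, as Schlage-Puchta \cite{SP} does for $\psi(x)-x$. Fix $0<\epsilon<1/4$, let $Y$ be large, and put
$$I=[(1-\epsilon)Y,(1+\epsilon)Y],\qquad g(y)=\exp\big(-2(y-Y)^2/Y\big).$$
For complex $z$ we have $\int_{\mathbb R}e^{zy}g(y)dy=\sqrt{\pi Y/2}\,e^{(z+z^2/8)Y}$. Every exponent $z$ occurring in $f$ satisfies $-3/2\le\re z\le0$ and $|\im z|>14$. Hence $\int_{\mathbb R}fg\ll e^{-24Y}$. The part of this integral outside $I$ is $O(e^{-\epsilon^2Y})$.

Let $D(y)=e^{(1-\Theta)y}\Delta(y)g(y)$. By \eqref{Compare}, there is a $c_2=c_2(\epsilon)>0$ such that
$$\Big|\int_ID\Big|+\int_I|D-fg|\ll e^{-c_2Y}.$$
On the other hand, if $0<\eta<\min(\epsilon,c_2/4)$, then Lemma \ref{Isolate} gives
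$$\int_I|D|\ge e^{-2\eta^2Y-\eta Y}-O(e^{-c_2Y})\ge e^{-2\eta Y}.$$
So the positive and negative parts of $D$ both have integral $\gg e^{-2\eta Y}$ over $I$. As $D\ll1$ on $I$, the function $\Delta$ takes each sign on a subset of $I$ of measure $\gg e^{-2\epsilon Y}$. With $X=e^{(1+\epsilon)Y}$, both $\M\cap[2,X]$ and $[2,X]\setminus\M$ therefore have measure $\gg e^{(1-3\epsilon)Y}\ge X^{1-4\epsilon}$. This proves the first assertion.

Suppose now that some zero has real part $\Theta$. Substituting $\alpha=1+v/y$ in the definition of $f$ and using dominated convergence, we find that
$$yf(y)=\sum_{\re\rho=\Theta}\frac{e^{iy\im\rho}}{1-\rho}+o(1)\qquad(y\to\infty).$$
The sum is a real, uniformly almost periodic function with mean zero, and it is not identically zero. Hence there are $a,L>0$ such that every interval of length $L$ contains a subinterval of length $a$ on which the sum exceeds $a$, and another on which it is less than $-a$. Together with \eqref{Compare}, this proves the second assertion.
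\end{proof}

\end{document}
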